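\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
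\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\tK}{\widetilde{\mathcal K}}
\newcommand{\tV}{\widetilde{\mathcal V}}
\newcommand{\sF}{\mathsf F}
\newcommand{\sN}{\mathsf N}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\pD}{{}^{p}\!D}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Fock}{Fock}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\title[GV invariants of arbitrary sections]{Gopakumar--Vafa invariants of arbitrary sections\\ over a smooth curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
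\subjclass[2020]{14N35, 14J27, 14D20}
\keywords{Gopakumar--Vafa invariants, elliptic Calabi--Yau threefold, vanishing cycles, Uhlenbeck space, Heisenberg algebra}

\begin{document}
\begin{abstract}
Let $X\to B$ be a Weierstrass Calabi--Yau threefold over a del Pezzo surface. Zhao computed the Gopakumar--Vafa contribution of a section over a smooth curve $D\subset B$ with added fibers, assuming that the section is infinitesimally rigid and that the surface over $D$ is smooth. We remove both assumptions. For smooth surfaces we prove Zhao's conjecture on families of sections. Over all smooth $D$ we decompose the direct image of vanishing cycles on the Chow variety into a Jacobian factor, a universal Fock complex, and a perverse sheaf. The contributions in genus $g(D)$ then determine all the others by a product formula, which fails for nodal $D$.
\end{abstract}
\maketitle

\section{Introduction}

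Motivated by the refined BPS calculations of Huang, Katz, Klemm, and Wang \cite{HKKW}, Zhao studies curves in an elliptic Calabi--Yau threefold that consist of fibers and one section $C$ over a smooth curve $D$ in the base. Their Gopakumar--Vafa (GV) contribution is computed in \cite[Theorem~1.1]{Zhao} when $C$ is infinitesimally rigid and the elliptic surface over $D$ is smooth. A formula for families of sections on smooth surfaces is proposed in \cite[Conjecture~A.1]{Zhao}. Both hypotheses of the theorem fail already over lines in $\PP^2$: the zero section moves with the line, and a tangent line to the discriminant has singular preimage. What does an arbitrary section over an arbitrary smooth curve contribute? Theorem~\ref{thm:main} proves the conjecture and answers this question at the level of complexes on the Chow variety.

We work over $\C$ in the setting of \cite{Zhao}. Thus $\pi:X\to B$ is a smooth projective Weierstrass model $y^2=x^3+a_4x+a_6$ over a del Pezzo surface, with $K_X\cong\OO_X$, $H^1(\OO_X)=0$, zero section $S=\sigma(B)$, and fiber class $f$. The curves $a_4=0$ and $a_6=0$ meet transversely, and the discriminant is smooth away from its cusps at these points. Finally, $\Pic(X)=\Z[S]\oplus\pi^*\Pic(B)$ and $H_2(X,\Z)=\sigma_*H_2(B,\Z)\oplus\Z f$.

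Fix a complete linear system on $B$ containing a smooth connected curve of genus $g$, and let $T$ be the open set of \emph{all} its smooth members. For $D\in T$ put
\[ Y:=\pi^{-1}(D),\qquad O:=\sigma(D),\qquad \chi_Y:=-K_B\cdot D,\qquad \beta_k:=\sigma_*[D]+kf. \]
Let $p:\cY\to\cD$ be the universal family over $T$, with fibers $f_x$. Symmetric powers, Hilbert schemes, and external tensor products are taken relative to $T$. A section $C$ of $Y\to D$ has class $\beta_{r(C)}$, where $r(C)=\chi_Y+S\cdot C\geq0$. For a cycle $\gamma$ and $\xi=\sum m_x[x]\in D^{(n)}$, we abbreviate $\gamma+\sum m_x[f_x]$ to $\gamma+\xi$.

Let $M_{\beta_k}$ be the moduli scheme of stable one-dimensional sheaves on $X$ of class $\beta_k$ and Euler characteristic one. Let $M_k$ be the open subscheme on which the projected cycle lies in $T$. The Hilbert--Chow morphism $h$ maps $M_k$ properly onto the variety $\cC_k$ of cycles $C+\xi$ of class $\beta_k$. An orientation of the $d$-critical scheme $M_k$ determines a self-dual perverse sheaf $\phi_k$ \cite[Theorem~6.9]{BBDJS}, and we set $\cK_k:=Rh_*\phi_k$. The orientation is Calabi--Yau if its line bundle comes from the Stein factorization of $h$. For such an orientation, define the contributions of $C$ with $n$ added fibers by
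\begin{equation}\label{eq:gv}
\sum_{a\in\Z}\chi\bigl(C+D^{(n)},\,\pH^a\cK_{r(C)+n}\bigr)y^a=\sum_{h\geq0}n^C_{h,n}w^h,\qquad w:=y+2+y^{-1}.
\end{equation}
These are the integrals over $C+D^{(n)}$ of the local GV invariants of Maulik and Toda \cite{MT}, so they do not depend on the Calabi--Yau orientation. Under Zhao's hypotheses they are the numbers in \cite[Theorem~1.1]{Zhao}.

Adding fibers defines a finite map and a convolution
\[ \tau:\cC_k\times_T\cD^{(n)}\to\cC_{k+n},\quad(\gamma,\xi)\mapsto\gamma+\xi,\qquad K\star A:=\tau_*(K\boxtimes A). \]
For a partition $\lambda=(1^{m_1}2^{m_2}\cdots)$ of $n$, let $\mu_\lambda:\prod_j\cD^{(m_j)}\to\cD^{(n)}$ send $(\xi_j)$ to $\sum j\xi_j$. For a complex $A$ on $\cD$ put
\[ \Fock_n(A):=\bigoplus_{\lambda\vdash n}\mu_{\lambda*}\Bigl(\mathop{\boxtimes}_j\Sym^{m_j}A\Bigr). \]
Let $\rho_n:\cY^{[n]}\to\cD^{(n)}$ be the natural map and $J:=\Pic^g(\cD/T)$. We need the complexes
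\[ \cA_n:=R\rho_{n*}\Q[2n],\qquad \cH:=\Q_\cD[2]\oplus\Q_\cD,\qquad \cJ:=R(J\to T)_*\Q[g]. \]

\begin{theorem}\label{thm:main}
The schemes $M_k$ have Calabi--Yau orientations that restrict to the canonical ones on the components in \cite[Theorem~1.1]{Zhao} and have the following properties.
\begin{enumerate}
\item[(i)] Let $\Omega_{k,n}\subset\cC_k\times_T\cD^{(n)}$ be the open set of pairs $(\gamma,\xi)$ such that no fiber over a point of $\xi$ is a component of $\gamma$ or contains a singular point of $Y$. On $\Omega_{k,n}$,
\begin{equation}\label{eq:main-family} \tau^*\cK_{k+n}\cong\cK_k\boxtimes\cA_n. \end{equation}
In particular, \cite[Conjecture~A.1]{Zhao} holds.
\item[(ii)] There are perverse sheaves $\cV_k$ on $\cC_k$, whose direct images to $T$ are also perverse, such that on the whole of $\cC_k$
\begin{equation}\label{eq:main-decomposition} \cK_k\cong\bigoplus_{n=0}^k\cJ\otimes\bigl(\cV_{k-n}\star\Fock_n(\cH)\bigr). \end{equation}
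\item[(iii)] For every $D\in T$ and every section $C$ over $D$,
\begin{equation}\label{eq:main-product}
\sum_{n,h\geq0}n^C_{h,n}w^hq^n=w^g\,Z_C(q)\prod_{m\geq1}\Bigl(1+\frac{wq^m}{(1-q^m)^2}\Bigr)^{2g-2}.
\end{equation}
Here $Z_C(q)=\sum_nn^C_{g,n}q^n$ is the series \eqref{eq:quot} of Behrend-weighted Euler characteristics of Quot schemes on $Y$. If $Y$ is smooth, then
\begin{equation}\label{eq:main-smooth} Z_C(q)=\nu(C)\prod_{m\geq1}(1-q^m)^{-12\chi_Y}, \end{equation}
where $\nu$ is the Behrend function of the Hilbert scheme of curves in $X$.
\end{enumerate}
\end{theorem}

An infinitesimally rigid section has $\nu(C)=1$, and then \eqref{eq:main-product} and \eqref{eq:main-smooth} give Zhao's product. The remaining smoothness hypotheses are necessary. Example~\ref{ex:singular-surface} shows that \eqref{eq:main-smooth} fails for singular $Y$, and Example~\ref{ex:nodal} shows that \eqref{eq:main-product} fails for nodal $D$. We do not give a replacement for singular $D$.

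When the whole linear system consists of smooth rational curves, as for lines in $\PP^2$, the theorem applies to the complete moduli spaces. Corollary~\ref{cor:rational} then expresses all refined BPS numbers through a series of left spin zero and bounded right spin. It also extends the $E_8$ formula of \cite{Zhao} to singular rational elliptic surfaces.

The case $n=0$ of (iii) is the calculation for a smooth curve in \cite[\S6]{MT}. For a smooth rational elliptic surface the product goes back to Hosono, Saito, and Takahashi \cite{HST}. For irreducible base classes of genus zero, Oberdieck and Shen prove the numerical analogue of \eqref{eq:main-product} for stable pairs \cite[Theorem~2]{OS}. Virtual counts of sheaves on moving divisors, and their Behrend weights on singular divisors, are studied in \cite{GST,Surface}.

The proof of (ii) uses the Heisenberg operators of Nakajima and Grojnowski \cite{Nakajima,Grojnowski}. As in Baranovsky's work \cite{Baranovsky}, we study them through an Uhlenbeck space. Toda's wall-crossing argument \cite{TodaWall}, which builds on \cite{DM}, shows that the direct image of $\phi_k$ on this space is perverse. Our main observation is that the operators therefore extend across the singular points of $Y$, because those points have codimension two. Different Hecke operators on BPS cohomology, for symplectic surfaces, are constructed in \cite{DHKSV}.

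Section~\ref{sec:moduli} describes the moduli spaces, and Section~\ref{sec:orientation} constructs the orientations and proves (i). Sections~\ref{sec:uhlenbeck} and~\ref{sec:heisenberg} treat the Uhlenbeck direct image and the operators. Section~\ref{sec:series} completes the proof, and Section~\ref{sec:rational} specializes to rational curves.

\section{Moduli of stable sheaves over a smooth curve}\label{sec:moduli}

The discriminant is ample and has only unibranch singularities. It is thus an irreducible singular curve, and it meets each $D\in T$ in a finite set. Hence $Y$ is an integral normal surface, smooth along $O$. At a cusp of the discriminant, one of $a_4,a_6$ vanishes simply on $D$. The minimal resolution of $Y$ is therefore a relatively minimal elliptic surface with $\chi(\OO)=\chi_Y>0$ and singular fibers of types $\mathrm I_n$, $\mathrm{II}$, $\mathrm{III}$.

Let $\Phi$ be the relative Fourier--Mukai autoequivalence of $X$, normalized as in \cite[\S3]{Zhao}. It is linear over $B$. For $z\in X$, the object $G_z:=\Phi^{-1}(\OO_z)[-1]$ is a torsion-free sheaf of rank one and Euler characteristic zero on the fiber through $z$. It has nonzero cohomology exactly when $z\in S$. We use Diaconescu's theorem \cite[Theorem~1.1]{Diaconescu} in the form recalled in \cite[\S3]{Zhao}. The map $\cF\mapsto E=\Phi(\cF)$ identifies $M_k$, compatibly with families, with the moduli scheme of pure sheaves on $X$ whose divisorial support is a fiber $Y$ of $\cY\to T$ and whose Chern character is $(0,[Y],(1-\chi_Y/2)f,-k)$. Divisorial support defines the morphism $M_k\to T$.

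In a flat family, an equation of the divisorial support kills $E$ where $E$ is locally cyclic, and hence everywhere by purity. So $M_k$ parametrizes flat families of rank-one torsion-free sheaves on the fibers of $\cY\to T$. By $B$-linearity, the families $\cF$ are $\OO_\cY$-modules as well.

The reflexive hull $E_0$ of $E$ is Cohen--Macaulay, so its restrictions to the fibers $f_x$ are torsion-free. They have degree zero. Since $X$ is its own compactified Jacobian, $E_0=\Phi(L)$ for a line bundle $L$ on a section $C$. Let $Z$ be the zero-cycle of $E_0/E$. Applying $\Phi^{-1}$ gives
\begin{equation}\label{eq:hull} 0\longrightarrow G\longrightarrow\cF\longrightarrow L\longrightarrow0, \end{equation}
where $G$ is filtered by the $G_z$ with $z\in Z$. Thus $\chi(L)=1$ and $[\cF]=C+p_*Z$. Conversely, each subsheaf of colength $n$ in such a $\Phi(L)$ is a point of $M_{r(C)+n}$.

Let $\Sigma(E):=|Z|\cup\operatorname{Sing}Y$. These finite sets form a closed subset of $M_k\times_T\cY$. Let $H_{k,n}\subset M_k\times_T\cY^{[n]}$ be the open subscheme of pairs $(E,Z')$ with $Z'$ disjoint from $\Sigma(E)$. The projection $\pr:H_{k,n}\to M_k$ is smooth and surjective, with connected fibers of dimension $2n$.

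\begin{lemma}\label{lem:etale}
The morphism $e:H_{k,n}\to M_{k+n}$, $(E,Z')\mapsto\ker(E\to E|_{Z'})$, is \'etale.
\end{lemma}
\begin{proof}
Let $E'_A$ be a deformation of $e(E,Z')$ over an Artin local ring $A$, with divisorial support $Y_A$. Off $\Sigma(E)$ the scheme $Y_A$ is smooth over $A$, and $E'_A$ has local resolutions $0\to\OO^l\to\OO^{l+1}\to E'_A\to0$. The maximal minors define the canonical map $E'_A\to\det E'_A$. On the closed fiber it is the inclusion in $E$. It is therefore injective with flat cokernel, and its image is $I_{Z'_A}\otimes\det E'_A$ for a flat deformation $Z'_A$ of $Z'$. Glue $\det E'_A$ on $Y\setminus\Sigma(E)$ to $E'_A$ on $Y\setminus Z'$. The result $E_A$, together with $Z'_A$, is the unique deformation of $(E,Z')$ over $E'_A$.
\end{proof}

We next construct the Uhlenbeck space. Take ample divisors $H$ on $B$ and $\omega$ on $X$, and put $\theta:=\pi^*H/(H\cdot D)$. Call a one-dimensional sheaf $\cG$ \emph{$\theta$-semistable} if $\chi(\cG')\leq\theta\cdot[\cG']$ for all $\cG'\subset\cG$, with equality for $\cG'=\cG$. This says that $\cG(\omega)$ is semistable of slope one for the polarization $\omega+\theta$. By \cite{Simpson}, the stack $\mathfrak N_k$ of such sheaves of class $\beta_k$ has a projective good moduli space $N_k$. By \eqref{eq:hull}, each $\cF\in M_k$ is $\theta$-semistable, with stable factors $L$ and the $G_z$ for $z\in Z$. We obtain a proper surjection
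\[ u:M_k\longrightarrow\cU_k,\qquad\cF\longmapsto(L,Z), \]
onto a locally closed subset $\cU_k\subset N_k$. Direct sum defines a finite map $\alpha:\cU_k\times_T\cY^{(n)}\to\cU_{k+n}$.

The morphism $M_k\to J$, $\cF\mapsto\det Rp_*\cF$, has value $p_*L$, since $Rp_*G_z$ is supported at a point and has Euler characteristic zero. Put $\tC_k:=\cC_k\times_TJ$. Then $h$ factors as
\[ M_k\xrightarrow{\ u\ }\cU_k\xrightarrow{\ v\ }\tC_k\longrightarrow\cC_k. \]
We keep the notation $\tau$, $\star$, $\Omega_{k,n}$ after base change to $J$. When working with constructible complexes we replace all varieties by their seminormalizations, so that continuous maps with algebraic graph are morphisms. All functors on these complexes are derived.

Let $\cW_{k,n}\subset\cU_k\times_T\cY^{(n)}$ be the open set on which the added cycle avoids $|Z|\cup\operatorname{Sing}Y$.

\begin{lemma}\label{lem:cartesian}
The maps $\alpha|_{\cW_{k,n}}$ and $\tau|_{\Omega_{k,n}}$ are local homeomorphisms. The topological base change of $M_{k+n}$ along the first is $H_{k,n}$. Along the second it is the preimage of $\Omega_{k,n}$ in $M_k\times_T\cY^{[n]}$, which lies in $H_{k,n}$.
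\end{lemma}
\begin{proof}
A finite-length quotient of $E_0$ splits uniquely according to any partition of its support. So $e$ induces bijections onto the two fiber products. These are maps between spaces proper over $\cW_{k,n}$, respectively $\Omega_{k,n}$, and hence are homeomorphisms. Since $e$ is open and $u,h$ are quotient maps, $\alpha$ and $\tau$ are open on the given sets. They are locally injective there, because the added part is recovered as the part lying in a small neighborhood of its original support.
\end{proof}

\section{Orientations and vanishing cycles}\label{sec:orientation}

For flat families of sheaves on $X$ over a base $R$, put $\Det(\cG,\cG'):=\det R\pr_{R*}R\mathcal Hom(\cG,\cG')$. Serre duality makes this line bundle symmetric. The virtual canonical bundle of $M_k$ is $\Det(\cF,\cF)$. We use three known results.

\smallskip
\noindent(A) If $R$ has ideal $I$ in a smooth scheme $V$, a $d$-critical structure on $R$ is a section of the sheaf $\mathcal S^0_R$ of elements of $\ker(d:\OO_V/I^2\to\Omega_V|_R)$ vanishing on $R_{\mathrm{red}}$. This sheaf is zero if $R$ is smooth. For a smooth surjection $\varpi:R'\to R$ of relative dimension $l$, a section $s$ is a $d$-critical structure if and only if $\varpi^*s$ is one. An orientation $o$ with line bundle $\Lambda$ induces an orientation $\varpi^*o$ with line bundle $\varpi^*\Lambda\otimes K_{R'/R}$, and then $\phi_{R'}\cong\varpi^*\phi_R[l]$. See \cite[Propositions~2.8 and~2.30]{Joyce} and \cite[Proposition~4.5]{BBBJ}. Two orientations differ by a $\mu_2$-torsor, which twists $\phi$. On a reduced projective subscheme, this torsor is trivial exactly when the two line bundles are isomorphic.

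\smallskip
\noindent(B) The $d$-critical structure of the stack of sheaves on $X$ assigns to each flat family $\cG$ over $R$ a section $s(\cG)$ of $\mathcal S^0_R$. It commutes with pullback and is additive in short exact sequences of flat families. Indeed, $s$ is obtained from the shifted symplectic form by a linear operation on closed two-forms that commutes with pullback \cite{BBJ,BBBJ}, and the stack of exact sequences is a Lagrangian correspondence \cite{BD,KPS}.

\smallskip
\noindent(C) Joyce and Upmeier \cite[\S\S3--4]{JU} construct a line bundle $\Lambda$ on the stack of sheaves on $X$ with $\Lambda(\cG)^2\cong\Det(\cG,\cG)$. For every exact sequence $0\to\cG'\to\cG\to\cG''\to0$ of flat families, it satisfies
\[ \Lambda(\cG)\cong\Lambda(\cG')\otimes\Lambda(\cG'')\otimes\Det(\cG',\cG''). \]
We do not assume that these isomorphisms are associative.

\smallskip
Euler pairings of sheaves of dimension at most one vanish. Hence $\Det$ and $\Lambda$ do not change when such a family is twisted by a line bundle from its base. The line bundles $\Lambda(\OO_z)$ and $\Lambda(G_z)$ on $X$ have square $\Det(\OO_z,\OO_z)$, which is a power of $K_X$. They are trivial because $\Pic(X)$ is torsion-free. The identity $\Det(\cG,\OO_z)=(\det\cG)^{-1}|_z$ and the invariance of $\Det$ under $\Phi$ give, in families,
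\begin{equation}\label{eq:det}
\Det(\cF,G_z)\cong\OO(\cY)|_z,\qquad\Det(G_z,G_{z'})\cong\OO,\qquad\Det(L,\OO_z)\cong\OO.
\end{equation}

\begin{lemma}\label{lem:CY}
The line bundle $\Lambda$ descends to $N_k$, and every orientation of $M_k$ with line bundle $\Lambda$ is Calabi--Yau.
\end{lemma}
\begin{proof}
The stabilizer of a closed point of $\mathfrak N_k$ is connected, and it acts trivially on $\Lambda^2$ because Euler pairings vanish. So it acts trivially on $\Lambda$, which descends by \cite[Theorem~10.3]{Alper}.

Fix $\gamma=C+\xi$. As in the construction of height pairings of cycles \cite{Bloch}, we apply Chow's moving lemma. By descending induction on dimension, it gives $[\OO_\Delta]=\sum\pm[\OO_{W_i}]$ in $K(X\times X)$, with subvarieties $W_i$ of dimension at most three that meet $|\gamma|\times|\gamma|$ properly. The $W_i$ are therefore disjoint from $|\gamma|\times|\gamma|$. Now $\Det(\cG,\cG)$ is the determinant of cohomology of $(\cG^\vee\boxtimes\cG)\otimes^{\mathbf L}\OO_\Delta$, and the terms with $\OO_{W_i}$ vanish for supports near $|\gamma|$. Thus $\Lambda^2$ is trivial near the fiber of $\cU_k$ over $\gamma$, and $\Lambda$ defines a $\mu_2$-torsor there.

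Topologically this fiber is $\Pic^g(C)\times\prod_xf_x^{(m_x)}$. Pull $\Lambda$ back to $\Pic^g(C)\times\prod_xf_x^{m_x}$. By (C) and \eqref{eq:det} we obtain $\Lambda(L)$, since $\OO(Y)$ is trivial on fibers. This is a two-torsion line bundle on $\Pic^g(C)$. For $\deg L_0=g-1$, the sequence $0\to L_0\to L_0(z)\to\OO_z\to0$ shows that it is trivial on the Abel--Jacobi curve. Hence it is trivial. Since $\pi_1(f_x^m)\to\pi_1(f_x^{(m)})$ is onto, the torsor is trivial on the fiber. By proper base change, $\Lambda$ is trivial on $(M_k)_{\mathrm{red}}$ over an \'etale neighborhood of $\gamma$. It therefore descends to the Stein factorization.
\end{proof}

\begin{proposition}\label{prop:factor}
The $d$-critical structures of $M_{k+n}$ and $M_k$ have the same pullback to $H_{k,n}$. There are orientations $o_k$ with line bundle $\Lambda$ such that $e^*o_{k+n}\cong\pr^*o_k$ for all $k,n$. The resulting isomorphisms
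\begin{equation}\label{eq:factor} e^*\phi_{k+n}\cong\pr^*\phi_k[2n] \end{equation}
can be chosen associative: adding $Z'$ and then a disjoint $Z''$ gives the same isomorphism as adding $Z'\sqcup Z''$.
\end{proposition}
\begin{proof}
On $H_{k,n}$ there is an exact sequence of flat families $0\to G\to\cF'\to\cF\to0$, where $\cF'$ is classified by $e$ and $G=\Phi^{-1}(E|_{Z'})[-1]$. Locally on the base, $E|_{Z'}\cong\OO_{Z'}$. So $G$ is locally pulled back from the relative Hilbert scheme of the smooth locus of $\cY/T$. That scheme is smooth, so $s(G)=0$, and (B) gives $s(\cF')=s(\cF)$.

Let $\mathrm{Or}_k$ be the finite nonempty set of isomorphism classes of orientations of $M_k$ with line bundle $\Lambda$. Take $o_{k+1}\in\mathrm{Or}_{k+1}$ and $o\in\mathrm{Or}_k$. By (C), \eqref{eq:det}, and adjunction, $e^*\Lambda\cong\pr^*\Lambda\otimes K_{\cY/T}$ on $H_{k,1}$. Thus $e^*o_{k+1}$ and $\pr^*o$ have the same line bundle, and their squaring isomorphisms differ by a unit on $(H_{k,1})_{\mathrm{red}}$. Each fiber of $\pr$ is the complement of a finite set in a normal projective surface. The unit is therefore constant on fibers and comes from $(M_k)_{\mathrm{red}}$. Modifying $o$ by it gives $o_k\in\mathrm{Or}_k$ with $e^*o_{k+1}\cong\pr^*o_k$. This defines maps $\mathrm{Or}_{k+1}\to\mathrm{Or}_k$. An inverse limit of finite nonempty sets is nonempty, so we obtain orientations with the required property for $n=1$.

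For general $n$, let $H^{\mathrm{ord}}$ parametrize $E$ together with $n$ ordered distinct points outside $\Sigma(E)$. It is an $\mathfrak S_n$-cover of an open subset of $H_{k,n}$ that is dense in each fiber of $\pr$. Iterating the case $n=1$ gives a section over $H^{\mathrm{ord}}$ of the torsor comparing $e^*o_{k+n}$ with $\pr^*o_k$. On a small neighborhood of a curvilinear subscheme supported at one point, the torsor is trivial and the preimage in $H^{\mathrm{ord}}$ is connected. The section is thus $\mathfrak S_n$-invariant there. It is invariant everywhere because $H^{\mathrm{ord}}\to M_k$ has connected fibers. It descends to the open subset, and it extends to $H_{k,n}$ because removing the complement does not locally disconnect. Hence $e^*o_{k+n}\cong\pr^*o_k$.

Choose \eqref{eq:factor} for $n=1$ and iterate over $H^{\mathrm{ord}}$. Pullback of perverse sheaves along a smooth surjection with connected fibers is fully faithful \cite[4.2.5]{BBD}. Applying this to $H^{\mathrm{ord}}\to M_k$ and $H_{k,n}\to M_k$ shows that the iterated isomorphism comes from a unique isomorphism \eqref{eq:factor}. For the same reason associativity can be checked on ordered points, where it holds by construction.
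\end{proof}

We fix these choices for the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The orientations are Calabi--Yau by Lemma~\ref{lem:CY}. On a component $\Pic^g(C)\times Y^{[n]}$ of \cite[Theorem~1.1]{Zhao}, their line bundle is trivial for $n=0$. By Proposition~\ref{prop:factor} it is then the canonical bundle for every $n$, so the orientation is the canonical one.

Equation \eqref{eq:main-family} follows from \eqref{eq:factor}, Lemma~\ref{lem:cartesian}, proper base change, and the K\"unneth formula. Let $U\subset T$ be the locus where $Y$ is smooth, and let $\mathcal S_r\to U$ parametrize sections with $r(C)=r$. The map $\mathcal S_r\times_U\cD^{(n)}\to\cC_r\times_T\cD^{(n)}$ lands in $\Omega_{r,n}$. The pullback of \eqref{eq:main-family} along it is the isomorphism in \cite[Conjecture~A.1]{Zhao}.
\end{proof}

Put $P_k:=u_*\phi_k$ and $\tK_k:=v_*P_k$. Let $\cB_n$ be the direct image of $\Q[2n]$ under the relative Hilbert--Chow morphism of the smooth locus of $\cY/T$. The same argument gives associative isomorphisms
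\begin{equation}\label{eq:local}
\alpha^*P_{k+n}\cong P_k\boxtimes\cB_n\ \text{ on }\cW_{k,n},\qquad\tau^*\tK_{k+n}\cong\tK_k\boxtimes\cA_n\ \text{ on }\Omega_{k,n}.
\end{equation}
This Hilbert--Chow morphism is semismall with smooth source and irreducible fibers. So the decomposition of G\"ottsche and Soergel \cite{GS} holds over $T$:
\begin{equation}\label{eq:GS} \cB_n\cong\bigoplus_{\lambda\vdash n}\mu_{\lambda*}\Q[2\ell(\lambda)]. \end{equation}
Here $\ell(\lambda)$ is the number of parts, and $\mu_\lambda$ is formed with the smooth locus of $\cY$ in place of $\cD$.

\begin{lemma}\label{lem:Pic}
Every subquotient of $\pH^a\tK_k$ is the pullback, shifted by $g$, of a perverse sheaf on $\cC_k$.
\end{lemma}
\begin{proof}
The group scheme $\Pic^0(\cD/T)$ acts on $M_k$ by tensor product, and $M_k\to J$ is equivariant. So \'etale locally on $T$ we have $M_k=\overline M\times_TJ$, and the projection $\varpi$ to $\overline M$ has a section $\iota$. For any scheme, the kernel of $\mathcal S^0\to\OO$ is the coherent sheaf $\mathcal N=\ker(I/I^2\to\Omega_V|_R)$, whose formation commutes with smooth pullback. Moreover $\varpi_*\varpi^*$ is the identity on coherent sheaves.

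Let $s$ be the $d$-critical structure. The section $s-\varpi^*\iota^*s$ vanishes on pullback by $\iota$. Its image in $\OO$ is therefore zero, so it lies in $\varpi^*\mathcal N_{\overline M}$, and then it is zero for the same reason. By (A), locally on $\overline M$ the sheaf $\phi_k$ is a shifted pullback twisted by a $\mu_2$-torsor. The torsor is trivial on the fibers of $\varpi$ by Lemma~\ref{lem:CY}. Hence $\phi_k$ is a shifted pullback, and by base change so is $\pH^a\tK_k$. For perverse sheaves this property is local on the base and passes to subquotients \cite[4.2.5--4.2.6]{BBD}.
\end{proof}

\section{The direct image on the Uhlenbeck space}\label{sec:uhlenbeck}

The next result adapts the local argument of Toda \cite{TodaWall,TodaExt} to our orientations.

\begin{proposition}\label{prop:perverse}
The complex $P_k$ is a perverse sheaf on $\cU_k$.
\end{proposition}
\begin{proof}
Fix a point $\cG=L\oplus\bigoplus_iG_{z_i}^{\oplus m_i}$ of $\cU_k$, with automorphism group $\Gamma=\mathbb G_m\times\prod\mathrm{GL}_{m_i}$. Then $\Rep:=\Ext^1(\cG,\cG)$ is a space of representations of the Ext-quiver of the stable factors. This quiver is symmetric, by Serre duality and the vanishing of Euler pairings.

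Apply Luna's slice theorem to Simpson's Quot scheme. It gives an affine $\Gamma$-scheme $R$ with a fixed point $0$ and $T_0R=\Rep$, such that $[R/\Gamma]$ is the base change of $\mathfrak N_k$ along an \'etale map $R\git\Gamma\to N_k$. After shrinking the quotient, $R$ is closed in a smooth affine $\Gamma$-variety $V$ that is the base change of $\Rep$ along an \'etale map $V\git\Gamma\to\Rep\git\Gamma$. The $d$-critical structure of $R$ is an invariant element of $\OO(V)/I^2$, and it lifts to an invariant function $\psi$ on $V$. Since $\dim V=\dim T_0R$, this is a critical chart near $0$ \cite[Proposition~2.7]{Joyce}. By invariance we may shrink the quotient so that it is a chart for all of $R$.

Filtrations of the sheaf at $\varrho\in R$ by $\theta$-semistable subsheaves are given by the cocharacters of $\Gamma$ under which $\varrho$ has a limit. The same cocharacters give the filtrations of the image of $\varrho$ in $\Rep$, with the same sets of weights. The horizontal graded piece has Euler characteristic one and the others have Euler characteristic zero. So the weight of the horizontal piece is the weight on the determinant of cohomology. After shrinking, this equivariant line bundle is constant, and its character is the one attached to the vertex $L$. A sheaf lies in $M_k$ exactly when no proper $\theta$-semistable subsheaf has a horizontal component. Thus $M_k$ corresponds to the open set $\Rep^s$ of representations generated by the vertex $L$.

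For a symmetric quiver, the projective map $\Rep^s/\Gamma\to\Rep\git\Gamma$ has smooth source and is semismall; see \cite[Lemma~4.4]{TodaWall} and \cite[Theorem~4.3]{Reineke}. The same holds for its base change $u':V^s/\Gamma\to V\git\Gamma$. The canonical bundle of $V^s/\Gamma$ is trivial because $\Rep$ is a self-dual representation. By Lemma~\ref{lem:CY}, $\Lambda$ is trivial on $u^{-1}(\cG)$. Over an analytic neighborhood of $\cG$ our orientation is therefore that of the chart, and
\[ P_k\cong u'_*\phi_{\psi\circ u'}\Q[\dim V^s/\Gamma]\cong\phi_\psi\bigl(u'_*\Q[\dim V^s/\Gamma]\bigr). \]
This is perverse by semismallness and the exactness of vanishing cycles.
\end{proof}

\begin{proposition}\label{prop:support}
For $a\ne0$, the support of every simple constituent of $\pH^a\tK_k$ contains a cycle having a smooth fiber as a component.
\end{proposition}
\begin{proof}
Let $\cU_k^\circ\subset\cU_k$ be the open set where $Z$ avoids $O$. We first show that $\cU^\circ_k\to\tC_k$ is affine.

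Fix a point $(D,L_D)$ of $J$ and put $l:=2H\cdot D$. Take general line bundles $L_1,\dots,L_l$ of degree $-1$ on $D$ with product $\OO_D(-2H)$. Then $H^*(D,L_D\otimes L_i)=0$ for all $i$. For $n\gg0$ the bundle $\bigoplus L_i(nH)$ is the cokernel of a nowhere vanishing map $\OO_D((2-nl)H)\to\OO_D^{l+1}$. Since $l+1\geq3$, a general lift of this map to $B$ vanishes nowhere. Thus $\bigoplus L_i$ extends to a vector bundle $\cE$ on $B$ with $c_1(\cE)=-2H$.

Every $\theta$-semistable sheaf satisfies $\chi(\cG\otimes\pi^*\cE)=0$. Hence stabilizers of closed points act trivially on $\det R\Gamma(\cG\otimes\pi^*\cE)^{-1}$, and this line bundle descends to $N_k$ with its canonical section. The section vanishes where the cohomology is nonzero. Over a neighborhood of $(D,L_D)$, its nonvanishing locus in $\cU_k$ is therefore $\cU^\circ_k$. A fiber of $v$ is a finite image of a product of normalized fibers $f_x$. On that product the section vanishes exactly where some coordinate lies on $O$, so the line bundle is ample there. It is thus $v$-ample, which proves the claim.

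Artin vanishing \cite[4.1.2]{BBD} and Proposition~\ref{prop:perverse} now give $v_!(P_k|_{\cU^\circ_k})\in\pD^{\geq0}$. Stratify the complement of $\cU^\circ_k$ by the degree $j\geq1$ of the part of $Z$ on $O$. The map $\alpha$ identifies the $j$-th stratum with $\cU^\circ_{k-j}\times_T\cD^{(j)}\subset\cW_{k-j,j}$. By \eqref{eq:local} and \eqref{eq:GS}, the compactly supported direct image from this stratum is
\begin{equation}\label{eq:stratum} v_!\bigl(P_{k-j}|_{\cU^\circ_{k-j}}\bigr)\star\Fock_j(\Q_\cD[2]). \end{equation}
For $a<0$, every constituent of $\pH^a\tK_k$ thus occurs in the perverse cohomology of some complex \eqref{eq:stratum}.

Each summand of \eqref{eq:stratum} is obtained by a smooth pullback with fibers $\prod_iD^{(m_i)}$, followed by a finite pushforward. The pullback preserves simple perverse sheaves up to shift. The finite pushforward of a simple perverse sheaf is semisimple, and every summand is supported on the whole image. These supports contain cycles whose added fibers are general. This proves the assertion for $a<0$, and the self-duality of $\tK_k$ gives it for $a>0$.
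\end{proof}

\section{Heisenberg operators on the Chow variety}\label{sec:heisenberg}

Let $\delta_m$ denote the small diagonal of an $m$-th symmetric power. Put $\alpha_m:=\alpha\circ(1\times\delta_m)$ and $\tau_m:=\tau\circ(1\times\delta_m)$. The one-part partition in \eqref{eq:GS} gives a summand $\delta_{m*}\Q[2]$ of $\cB_m$. By \eqref{eq:local} and Lemma~\ref{lem:cartesian}, its inclusion and projection define morphisms
\begin{equation}\label{eq:nakajima}
\pr^*P_k[2]\longrightarrow\alpha_m^!P_{k+m},\qquad\alpha_m^*P_{k+m}\longrightarrow\pr^!P_k[-2]
\end{equation}
on $\cW_{k,1}$, where $\pr:\cU_k\times_T\cY\to\cU_k$ is the projection.

\begin{lemma}\label{lem:extend}
The morphisms \eqref{eq:nakajima} extend uniquely to $\cU_k\times_T\cY$.
\end{lemma}
\begin{proof}
Let $i$ be the inclusion of the complement of $\cW_{k,1}$. A morphism $A\to A'$ on $\cW_{k,1}$ extends uniquely if $\Hom(i^*A,i^!A')$ and $\Hom(i^*A,i^!A'[1])$ vanish. Both $\pr\circ\,i$ and $\alpha_m\circ i$ are finite. By Proposition~\ref{prop:perverse}, the first morphism has $i^*A\in\pD^{\leq-2}$ and $i^!A'\in\pD^{\geq0}$. The second has $i^*A\in\pD^{\leq0}$ and $i^!A'\in\pD^{\geq2}$. In each case both groups vanish.
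\end{proof}

Pushing forward along $v$ and using base change, we obtain
\begin{equation}\label{eq:pushed}
\tau_{m*}p_*p^*A[2]\longrightarrow\tK_{k+m}\longrightarrow\tau_{m*}p_*p^!A,\qquad A:=\tK_k\boxtimes\Q_\cD.
\end{equation}
Let $\eta:=[S]-\frac12\pi^*K_B$. It has fiber degree one, and $\eta^2=\frac14\pi^*K_B^2$. Cup product and the counit $\tr$ give maps
\begin{equation}\label{eq:eta}
(1,\eta):A[2]\oplus A\longrightarrow p_*p^*A[2],\qquad(\tr\circ\,\eta,\tr):p_*p^!A\longrightarrow A[2]\oplus A.
\end{equation}
Over the locus $\cD^\circ\subset\cD$ of smooth fibers we have $p^!=p^*[2]$, and the composite of these maps is the identity. In particular $p_*\Q[2]=\cH\oplus\VV[1]$ on $\cD^\circ$, where $\VV:=R^1p_*\Q$.

For a sequence $K=(K_k)_{k\geq0}$ of complexes on the $\tC_k$, define
\[ (\sF K)_k:=\bigoplus_{m\geq1}\tau_{m*}(K_{k-m}\boxtimes\cH). \]
The group $\mathfrak S_n$ acts on $\sF^nK$, and we write $\varsigma$ for the transposition on $\sF^2K$. The degree-$k$ part of $\bigoplus_n(\sF^nK)^{\mathfrak S_n}$ is $\bigoplus_jK_{k-j}\star\Fock_j(\cH)$. The functor $\sF$ is a sum of shifts of perverse exact functors, so it induces an exact functor on graded perverse sheaves. Composing \eqref{eq:pushed} with \eqref{eq:eta} gives creation and annihilation operators
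\[ c:\sF\tK\longrightarrow\tK,\qquad d:\tK\longrightarrow\sF\tK. \]

Let $\Omega^\circ_{k,n}\subset\Omega_{k,n}$ be the open set where $\xi$ is supported in $\cD^\circ$. Over $\cD^\circ$, the complex $\delta_{m*}\cH$ is a summand of $\cA_m$, with inclusion $c^0_m$ and projection $d^0_m$. Under \eqref{eq:local}, the adjoints of the $m$-th components of $c$ and $d$ restrict on $\Omega^\circ_{k,1}$ to $1\boxtimes c^0_m$ and $1\boxtimes d^0_m$. This holds by construction, since the preimage of $\Omega^\circ_{k,1}$ lies in $\cW_{k,1}$.

\begin{lemma}\label{lem:relations}
On perverse cohomology,
\[ c\,(\sF c)\,\varsigma=c\,(\sF c),\qquad\varsigma\,(\sF d)\,d=(\sF d)\,d,\qquad dc=1+(\sF c)\,\varsigma\,(\sF d). \]
\end{lemma}
\begin{proof}
Let $j$ be the inclusion of $\Omega^\circ_{k,1}$ in $\tC_k\times_T\cD$. Define $\sF_!$ and $\sF_*$ by inserting $j_!j^*$ and $j_*j^*$ after $\tau_{m*}$ in the formula for $\sF$. The complement of $\Omega^\circ_{k,1}$ is finite over $\tC_k$. It therefore supports no nonzero subquotient of a perverse sheaf pulled back from $\tC_k$ \cite[4.2.6]{BBD}. Hence, for every $K$, the map $\sF_!K\to\sF K$ is surjective on perverse cohomology and $\sF K\to\sF_*K$ is injective.

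The first relation can thus be checked on $\sF_!^2\tK$. There the two added fibers are smooth, distinct, and not components of the remaining cycle. By the associativity of \eqref{eq:local}, both sides are $1\boxtimes c^0_m\boxtimes c^0_{m'}$. The second relation is checked on $\sF_*^2\tK$ in the same way.

For the third, compare the induced maps $\sF_!\tK\to\sF_*\tK$. By adjunction and base change, the $(m,m')$ component of such a map is a morphism $\pr_1^*(\tK\boxtimes\cH)\to\pr_2^!(\tK\boxtimes\cH)$ on the space of pairs
\[ (\gamma,x),\ (\gamma',x')\in\Omega^\circ_{\bullet,1}\qquad\text{with}\qquad\gamma+m[x]=\gamma'+m'[x']. \]
By Lemma~\ref{lem:cartesian}, this space is the disjoint union of two open and closed parts: the diagonal, which occurs only for $m=m'$, and the locus $x\ne x'$. On the diagonal, $dc$ is $1\boxtimes d^0_mc^0_m=1$. The term $(\sF c)\varsigma(\sF d)$ vanishes there, because it is supported where $f_{x'}$ is a component of $\gamma$. For $x\ne x'$ the identity contributes zero, and the cycle is $\gamma''+m[x]+m'[x']$ with neither fiber in $\gamma''$. By associativity, both $dc$ and $(\sF c)\varsigma(\sF d)$ are $1\boxtimes c^0_m\boxtimes d^0_{m'}$ there.
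\end{proof}

\begin{proposition}\label{prop:fock}
There are direct summands $\tV_k$ of $\tK_k$ such that
\begin{equation}\label{eq:fock} \tK_k\cong\bigoplus_{n=0}^k\tV_{k-n}\star\Fock_n(\cH). \end{equation}
\end{proposition}
\begin{proof}
We use the algebraic Stone--von Neumann argument. Let $K$ be the total perverse cohomology of $\tK$, and put $K^0:=\ker d$ and $\sN:=cd$. Lemma~\ref{lem:relations} gives
\begin{equation}\label{eq:number} \sN c=c\,(1+\sF\sN),\qquad d\,\sN=(1+\sF\sN)\,d. \end{equation}
We claim that the iterates $c^{(n)}$ of $c$ give an isomorphism $\bigoplus_n(\sF^nK^0)^{\mathfrak S_n}\to K$.

By \eqref{eq:number}, $\sN$ acts as $n$ on the image of the $n$-th summand. Iterating the third relation gives $d^{(n)}c^{(n)}=\sum_{\varsigma'\in\mathfrak S_n}\varsigma'$ on $\sF^nK^0$, which is $n!$ on invariants. The map is therefore injective.

For surjectivity, assume the claim in degrees below $k$. Then $Q:=1+\sF\sN$ is invertible on $(\sF K)_k$, since it is diagonalizable with positive integer eigenvalues. By \eqref{eq:number} it commutes with $dc$, and
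\[ d\,(cQ^{-1}d)=Q^{-1}dcd=Q^{-1}d\,\sN=d. \]
So $1-cQ^{-1}d$ maps $K_k$ into $K^0_k$, and $K_k=K^0_k+c(\sF K)_k$. The induction hypothesis and the first relation now give surjectivity in degree $k$.

Finally, $\sN$ is an endomorphism of $\tK_k$ in the constructible derived category, which is idempotent complete with finite-dimensional morphism spaces. Let $\tV_k$ be the Fitting summand on which $\sN$ is nilpotent. Its perverse cohomology is $K^0_k$. The map $\bigoplus_n(\sF^n\tV)^{\mathfrak S_n}\to\tK$ is then an isomorphism on perverse cohomology, and hence an isomorphism.
\end{proof}

\section{Perversity and generating series}\label{sec:series}

\begin{proposition}\label{prop:vacuum}
Each $\tV_k$ is the pullback, shifted by $g$, of a self-dual perverse sheaf $\cV_k$ on $\cC_k$. On $\Omega^\circ_{k,n}$,
\begin{equation}\label{eq:vacuum} \tau^*\cV_{k+n}\cong\cV_k\boxtimes\Fock_n(\VV[1]). \end{equation}
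\end{proposition}
\begin{proof}
We first prove \eqref{eq:vacuum} for $\tV$, by induction on $k+n$. Write $F_i:=\Fock_i(\cH)$. Over $\cD^\circ$, \eqref{eq:GS} gives $\cA_n\cong\bigoplus_j\Fock_{n-j}(\VV[1])\star F_j$. On pairs of disjoint divisors, $F_{i+j}$ pulls back to $F_i\boxtimes F_j$. Substituting \eqref{eq:fock} into both sides of \eqref{eq:local} thus gives
\[ \bigoplus_{i,j}\tau^*\tV_{(k-i)+(n-j)}\star(F_i\boxtimes F_j)\cong\bigoplus_{i,j}\bigl(\tV_{k-i}\boxtimes\Fock_{n-j}(\VV[1])\bigr)\star(F_i\boxtimes F_j) \]
on $\Omega^\circ_{k,n}$, where the convolution is taken in each factor. The $(i,j)$ term involves only the restriction to $\Omega^\circ_{k-i,n-j}$. So the terms with $(i,j)\ne(0,0)$ agree by induction, and the Krull--Schmidt theorem cancels them.

Next we prove by induction that $\tV_k$ is perverse. The cycles having a smooth fiber as a component form the open set covered by the $\Omega^\circ_{k-n,n}$ with $n\geq1$. The functor $-\boxtimes\Fock_n(\VV[1])$ is perverse exact, so $\tV_k$ is perverse on this open set. For $a\ne0$, the summand $\pH^a\tV_k$ of $\pH^a\tK_k$ is thus supported in its complement. It vanishes by Proposition~\ref{prop:support}.

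Convolution with $F_n$ commutes with Verdier duality, which exchanges the two summands of $\cH$. Cancellation in \eqref{eq:fock} therefore shows that $\tV_k$ is self-dual. Lemma~\ref{lem:Pic} gives $\cV_k$, and both \eqref{eq:vacuum} and self-duality descend by full faithfulness.
\end{proof}

\begin{proposition}\label{prop:right}
The direct image $\cR_k$ of $\cV_k$ under $\cC_k\to T$ is perverse.
\end{proposition}
\begin{proof}
Fix $D\in T$, with locus of smooth fibers $D^\circ$. We first find an embedded circle $A\subset D^\circ$ whose monodromy on $\VV$ has trace different from $2$. Then $R\Gamma(A,\VV)=0$.

A small loop around a fiber of type II or III has this property. Otherwise all singular fibers are multiplicative. The $j$-invariant is then nonconstant, so the monodromy is irreducible. Take a small disc around one singular fiber, with vanishing cycle $\epsilon$ and monodromy $t$. The group $\pi_1(D^\circ)$ is generated by simple loops $b$ outside the open disc, based on its boundary. Pushing $b$ across the disc gives a simple loop with monodromy $bt^{\pm1}$. The difference $\tr(bt^{\pm1})-\tr(b)$ is a nonzero multiple of the intersection number $\epsilon\cdot b\epsilon$. By irreducibility it is nonzero for some $b$, so one of these two loops will do.

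Extend a point $x_0\in A$ to a section of $\cD^\circ$ over an \'etale neighborhood of $D$. Let $\cC'_k\subset\cC_k$ consist of the cycles that do not contain $f_{x_0}$. We claim that $\cC'_k$ is affine over this neighborhood. The maps $\tau|_{\Omega^\circ}$ are local homeomorphisms of seminormal varieties, hence \'etale. In these charts the divisors $x_0+\cD^{(n-1)}\subset\cD^{(n)}$ glue to an effective Cartier divisor with complement $\cC'_k$. Sections have negative self-intersection on the resolution of $Y$, so only finitely many have $r(C)\leq k$. Each fiber of $\cC_k\to T$ is thus a finite union of sets $C+D^{(n)}$, on which the divisor is ample. This proves the claim. By Artin vanishing, the compactly supported direct image $\cR'_k$ of $\cV_k|_{\cC'_k}$ lies in $\pD^{\geq0}$.

Over a small ball in $T$, extend $A$ to a continuous family of circles in $\cD^\circ$ through $x_0$. Let $\cC^A_k$ consist of the cycles with no fiber over $A$. The cycles with exactly $j$ fibers over $A$ form a locally closed stratum $\cC^A_{k-j}\times_TA^{(j)}$, on which \eqref{eq:vacuum} applies. For $j>0$ the K\"unneth formula gives $R\Gamma(A^{(j)},\Fock_j(\VV[1]))=0$. Hence $\cR_k$ is the compactly supported direct image of $\cV_k|_{\cC^A_k}$.

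Now stratify $\cC'_k$ by the number $j$ of fibers over the open arc $I=A\setminus\{x_0\}$. Since $R\Gamma_c(I,\VV[1])$ lies in degree zero, the $j$-th stratum contributes a direct sum of unshifted copies of $\cR_{k-j}$. We get a triangle $\cR_k\to\cR'_k\to\cR''_k\to$ in which $\cR''_k$ is an iterated extension of the $\cR_{k-j}$ with $j>0$. By induction $\cR''_k\in\pD^{\geq0}$, and so $\cR_k\in\pD^{\geq0}$. Since $\cR_k$ is self-dual, it is perverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) and (iii)]
Pushing \eqref{eq:fock} forward to $\cC_k$ and applying the projection formula gives \eqref{eq:main-decomposition}. Propositions~\ref{prop:vacuum} and~\ref{prop:right} give the rest of (ii).

We now evaluate \eqref{eq:gv}. The complex $\cJ$ is a sum of shifted local systems and contributes $y^{-g}(1+y)^{2g}=w^g$. Convolution with $\Q_{\cD^{(l)}}[l]$ is perverse exact and multiplies the Euler characteristic by $(-1)^l\chi(D^{(l)})$. Since $\sum_l\chi(D^{(l)})t^l=(1-t)^{2g-2}$, the parts of size $m$ in the two summands of $\cH$ contribute $(1+y^{-1}q^m)^{2g-2}$ and $(1+yq^m)^{2g-2}$. The left side of \eqref{eq:main-product} is therefore
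\[ w^g\Bigl(\sum_{n\geq0}\chi\bigl(C+D^{(n)},\cV_{r(C)+n}\bigr)q^n\Bigr)\prod_{m\geq1}\bigl((1-q^m)^2+wq^m\bigr)^{2g-2}. \]
This is \eqref{eq:main-product}, with $Z_C$ equal to the sum in parentheses times $\prod_m(1-q^m)^{4g-4}$.

Fix any $L\in\Pic^g(C)$. The preimage of $(C+D^{(n)})\times\{p_*L\}$ in $M_{r(C)+n}$ is the set of length-$n$ quotients of $\Phi(L)$. The stalks of $\phi$ have Euler characteristic equal to the Behrend function \cite{Behrend}. Taking Euler characteristics in \eqref{eq:fock} thus gives
\begin{equation}\label{eq:quot}
Z_C(q)=(-1)^g\sum_{n\geq0}\chi\bigl(\Quot_Y(\Phi(L),n),\,\nu_{M_{r(C)+n}}\bigr)q^n.
\end{equation}
If $Y$ is smooth, the Quot scheme is $Y^{[n]}$. By Lemma~\ref{lem:etale}, the weight on it is the constant $\nu_{M_{r(C)}}(L)$. Near $L$, the scheme $M_{r(C)}$ is the relative Picard scheme of the universal curve over the Hilbert scheme, so this constant is $(-1)^g\nu(C)$. G\"ottsche's formula, with $\chi_{\mathrm{top}}(Y)=12\chi_Y$, gives \eqref{eq:main-smooth}.
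\end{proof}

\section{The complete formula over rational curves}\label{sec:rational}

Suppose that every member of $|D|$ is a smooth rational curve. This holds for lines in $\PP^2$, for the rulings of $\PP^1\times\PP^1$ and $\mathbb F_1$, and for all $(-1)$-curves. Then $M_k=M_{\beta_k}$ and its orientation is global. The refined BPS numbers for this orientation are recorded by
\[ \mathcal Z(x,y,q):=\sum_{k,a,b}\dim\HH^b(\cC_k,\pH^a\cK_k)\,x^by^aq^k, \]
where $y$ measures left spin and $x$ measures right spin.

\begin{corollary}\label{cor:rational}
There is a series $N(x,q)$ with nonnegative integer coefficients, involving only powers $x^b$ with $|b|\leq\dim|D|$, such that
\begin{equation}\label{eq:refined}
\mathcal Z(x,y,q)=N(x,q)\prod_{m\geq1}\ \prod_{\varepsilon,\varepsilon'=\pm1}\frac1{1-x^\varepsilon y^{\varepsilon'}q^m}.
\end{equation}
The GV invariants of $X$ satisfy
\begin{equation}\label{eq:complete}
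\sum_{k,h\geq0}n_{h,\beta_k}w^hq^k=\Bigl(\sum_{k\geq0}n_{0,\beta_k}q^k\Bigr)\prod_{m\geq1}\frac{(1-q^m)^4}{(1+yq^m)^2(1+y^{-1}q^m)^2}.
\end{equation}
If $D$ is a $(-1)$-curve, then $N=\Theta_{E_8}(q)\prod_{m\geq1}(1-q^m)^{-8}$, whether or not $Y$ is smooth. Here $\Theta_{E_8}$ is the theta series of the $E_8$ lattice.
\end{corollary}
\begin{proof}
Put $N:=\sum_{k,b}\dim\HH^b(\cC_k,\cV_k)x^bq^k$. The bound on $b$ follows from Proposition~\ref{prop:right}. Each $\cD^{(l)}\to T$ is a $\PP^l$-bundle. Convolution with $\Q_{\cD^{(l)}}[l]$ therefore multiplies the Poincar\'e polynomial by $x^{-l}+x^{2-l}+\dots+x^l$. Summing over partitions in \eqref{eq:main-decomposition} gives \eqref{eq:refined}. Setting $x=-1$ and comparing with the value at $y=-1$ gives \eqref{eq:complete}.

For a $(-1)$-curve, $N$ is independent of $x$, so $N=\prod_m(1-q^m)^4\sum_kn_{0,\beta_k}q^k$. The number $n_{0,\beta_k}$ is the degree of the virtual class of $M_{\beta_k}$ and is deformation invariant \cite{Behrend,Thomas}. For general Weierstrass coefficients our hypotheses still hold and $Y$ is smooth. The genus-zero series is then $\Theta_{E_8}(q)\prod_m(1-q^m)^{-12}$ by \cite[Corollary~6.1]{Zhao}.
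\end{proof}

After division by $w$, the right side of \eqref{eq:complete} is the normalized stable pair series in \cite[Theorem~2]{OS}. The infinite product in \eqref{eq:refined} is the one appearing in the denominator of the refined ansatz of Huang, Katz, and Klemm in base degree one \cite{HKK}. We end with the two examples announced in the introduction.

\begin{example}\label{ex:singular-surface}
Let $D$ be a $(-1)$-curve for which $Y$ is singular, so that $\chi_{\mathrm{top}}(Y)<12$. The zero section is rigid. The ideal sheaves of points of $Y$ form a connected component $M'$ of $M_1$, since only finitely many other points exist. Deform $X$ so that the surface becomes a smooth surface $Y_t$. By \cite[Corollary~6.1]{Zhao}, $M_1$ deforms to the union of $Y_t$ and $240$ reduced points, the line bundles whose classes are the roots of $E_8$.

After a finite base change, the family of surfaces has a simultaneous resolution. The line bundle of an exceptional $(-2)$-curve extends over it, because $H^2(\OO_Y)=0$, and gives a root on $Y_t$. Its limit in $M_1$ is trivial away from the singular points of $Y$. The limit thus has reflexive hull $\OO_Y$ and lies in $M'$. Hence $M'$ deforms to the union of $Y_t$ and at least one reduced point, and $n^O_{0,1}>12$. So \eqref{eq:main-smooth} fails, and it still fails if $12\chi_Y$ is replaced by $\chi_{\mathrm{top}}(Y)$. The latter shows that \eqref{eq:main-family} does not extend to the fibers through singular points of $Y$.
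\end{example}

\begin{example}\label{ex:nodal}
Let $B=\PP^2$ and let $D$ be an irreducible nodal cubic, so that $g=1$. Near the cycle $\sigma(D)$, the moduli space $M_{\beta_0}$ is that of sheaves on $S\cong\PP^2$, because $N_{S/X}$ is negative. This is the universal cubic, which is smooth of dimension ten. Its fiber over $\sigma(D)$ is $D$, so the local genus-zero invariant is $\chi_{\mathrm{top}}(D)=1$. The local GV polynomial is therefore not divisible by $w^g$, and \eqref{eq:main-product} fails already for $n=0$.
\end{example}

\end{document}
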